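\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\Res}{Res}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}

\title{\bf What the quotient counts in the divisibility\\ property of rectangle domino tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study perfect matchings of the graphs obtained by reflecting a planar bipartite \emph{cell}, with an independent variable on each edge, until it fills a rectangle. The matching polynomial of such a graph is divisible by that of a single cell. We show that the quotient counts the matchings of the complementary region, with explicit weights. It therefore has nonnegative integer coefficients, and the divisibility in Problem~21 of Propp's \emph{Enumeration of Matchings} comes from a weight-preserving bijection. We also extend Kasteleyn's product formula to arbitrary cells, in such a way that every factor counts the matchings of a planar graph made of at most four cells. For square-grid cells of size at least $3\times3$ these factors are irreducible, so that \emph{every} divisor has nonnegative coefficients, up to a scalar. The key lemma is proved with 2-factors, and it answers a question of Tong about his zero-sum lemma. Finally, we show that positivity fails for Tong's general compound graphs.
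\end{abstract}

\section{Introduction}

Let $R(m,n)$ be the grid graph with $m$ columns and $n$ rows. For a graph $G$, let $\#G$ be the number of its perfect matchings (``matchings'' for short), or their total weight if the edges are weighted. Kasteleyn \cite{kasteleyn61} and Temperley and Fisher \cite{tf61} found that
\begin{equation}\label{eq:kast}
\#R(m,n)=\prod_{r=1}^{m}\prod_{s=1}^{n}\left(4\cos^2\frac{\pi r}{m+1}+4\cos^2\frac{\pi s}{n+1}\right)^{1/4}.
\end{equation}
One consequence is that $\#R(a,b)$ divides $\#R(A,B)$ whenever $A+1=k(a+1)$ and $B+1=l(b+1)$ for integers $k,l$. Problem~21 of Propp's list \cite{propp99} asks for a combinatorial explanation. Tong \cite{tong16} gave one by proving a divisibility theorem for \emph{compound graphs}, which are assembled from reflected copies of a base graph. His proof is an induction on a signed linear relation, the zero-sum lemma, and it leaves open what the quotient counts.

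There is a precise way to ask this. The large rectangle consists of $kl$ reflected copies of the small one, separated by single rows and columns. Fold it along these rows and columns, and give two edges the same variable exactly when they land on each other. A bijection that splits a large tiling into a small tiling and a remainder, while keeping track of the folded dominoes, exists if and only if the quotient of the two matching polynomials has nonnegative integer coefficients. Divisibility does not guarantee this. Indeed, we will meet a compound graph whose quotient is $X^2-XY+Y^2$.

In this paper we identify the quotient. Delete the small rectangle from the lower left corner of the large one. Along the $j$th separating column, multiply the weights of the edges going left by $\sqrt{(j-1)/j}$ and of those going right by $\sqrt{(j+1)/j}$. Treat the separating rows in the same way, and call the resulting weighted graph $L$. Then
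\[
\#R(A,B)=\#R(a,b)\cdot\#L
\]
as polynomials in the folded edge variables (Theorem~\ref{thm:quotient}). The small rectangle may be replaced by any planar bipartite cell.

This identity is one case of a \emph{reweighting theorem} (Theorem~\ref{thm:reweight}), which says that the matching polynomial depends on the weights along the separating lines only through the spectra of two tridiagonal matrices. Another case breaks the graph into pieces of at most $2\times2$ cells. The result is a product formula for arbitrary cells in which each factor is a planar matching polynomial (Theorem~\ref{thm:product}). For the smallest cell it is \eqref{eq:kast}, and each factor $4\cos^2+4\cos^2$ counts the two tilings of a weighted $2\times 2$ square. For grid cells with $a,b\ge3$ we prove that the factors are irreducible and distinct (Theorem~\ref{thm:factor}). This determines all divisors of the matching polynomial, shows that all of them are positive, and sharpens the divisibility property to a formula for greatest common divisors.

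Several earlier results are close to ours. The case of two cells is an instance of Ciucu's factorization theorem \cite{ciucu97}, which Ciucu has also used to give a new proof of \eqref{eq:kast} \cite{ciucu21}. Factorizations of a periodic Kasteleyn determinant into twisted determinants are well known; see \cite{kos06} for the torus and \cite{ck23} for general coverings. Twisted determinants are signed sums, and the point of our formula is that its factors are free of cancellation. For spanning trees of covering graphs, positivity of the quotient was a conjecture of Pylyavskyy \cite{cdhmzz22}, recently proved by Ju, Ni, Wang and Xiao \cite{jnwx26}. Their theorem holds for all covers, whereas the example above shows that for matchings the way the copies are glued matters. Our key lemma uses the switching of paths in a superposition of two matchings, as in \cite{ciucu97,kuo04}. The $SL_n$-invariance that it expresses is familiar from the double-dimer model and from webs \cite{kenyon14,dks24}. In the last section we use it to prove the zero-sum lemma by 2-factors, as Tong asked.

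Two things are not achieved here. We prove that the bijection exists, but we do not construct it explicitly. Also, our positivity results concern rectangular arrays of cells, and we leave other simply connected shapes open.

\section{Definition of Mirror Graphs}

A \emph{cell} is a finite connected bipartite graph $C$, drawn without crossings in the closed unit square, such that the boundary of the square is a cycle of $C$ and the four corners are vertices. Its vertices are colored black and white, and each edge $e$ is weighted by its own variable $x_e$. Unwanted edges, including those on the boundary, can be removed by setting their variables to zero.

We call the lines $X=j$ and $Y=j$, for $j\in\Z$, \emph{mirrors}. Repeated reflection of $C$ in the mirrors produces an infinite plane bipartite graph, whose vertices inherit their colors and whose edges inherit their variables. For $k,l\ge1$, the \emph{mirror graph} $H_{k,l}$ is the subgraph induced by the vertices in the open rectangle $(0,k)\times(0,l)$. The \emph{base graph} is $G=H_{1,1}$, that is, the cell without its boundary vertices. If $C$ is the grid $R(a+2,b+2)$, then
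\[
G=R(a,b),\qquad H_{k,l}=R\bigl(k(a+1)-1,\ l(b+1)-1\bigr).
\]

The weight of a matching is the product of the weights of its edges. In $H_{k,l}$ this is a monomial, which records how many copies of each edge of $C$ are used. The empty graph has one matching, of weight~1.

We will deform the weights along the mirrors. Choose \emph{angles} $\theta=(\theta_1,\dots,\theta_{k-1})$ and $\phi=(\phi_1,\dots,\phi_{l-1})$ in $[0,\pi/2]$. Suppose that an edge does not lie in the mirror $X=j$. For each endpoint that it has on this mirror, multiply its weight by
\[
\sqrt2\cos\theta_j\ \text{ if it lies to the left,}\qquad \sqrt2\sin\theta_j\ \text{ if it lies to the right.}
\]
Do the same at the mirror $Y=j$, with $\sqrt2\cos\phi_j$ below and $\sqrt2\sin\phi_j$ above. We write $H_{k,l}(\theta,\phi)$ for the result. When every angle is $\pi/4$, this is $H_{k,l}$ itself.

Finally, let $J(\theta)$ be the symmetric tridiagonal matrix of size $k-1$ with zero diagonal and with
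\[
J(\theta)_{j,j+1}=2\sin\theta_j\cos\theta_{j+1}.
\]
When every angle is $\pi/4$, this is the adjacency matrix of a path. Its eigenvalues are then $2\cos(\pi r/k)$ for $0<r<k$.

\section{Kasteleyn's Theorem and Sign Functions}

Consider a weighted bipartite graph, and order its black vertices and its white vertices. A matching $M$ is then a permutation, with a sign $\sgn M$. The \emph{signed count} of the graph is
\[
Z=\sum_M \sgn(M)\wt(M).
\]
Merging parallel edges and adding their weights does not affect $Z$.

A \emph{sign function} on a connected plane bipartite graph assigns $\pm1$ to each edge so that the product around any bounded face, with boundary walk of length $2m$, is $(-1)^{m-1}$. Sign functions always exist \cite{kasteleyn67}. We fix one on $C$, and give every copy of an edge of $C$ the sign of that edge. Kasteleyn's theorem takes the following form.

\begin{lemma}\label{lem:signs}
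After each edge weight is multiplied by its sign, the signed count of $H_{k,l}(\theta,\phi)$ equals $\pm\#H_{k,l}(\theta,\phi)$.
\end{lemma}

\begin{proof}
Let $\overline H$ be the part of the infinite graph in the closed rectangle $[0,k]\times[0,l]$. It is connected, and its bounded faces are copies of faces of $C$, so our signs form a sign function on it. Suppose that a cycle of length $2m$ strictly encloses $p$ vertices and $q$ edges of $\overline H$. By Euler's formula it encloses $q-p+1$ faces, and the half-lengths of these faces add up to $q+m$. Multiplying over the faces, we find that the product of the signs along the cycle is $(-1)^{m+p-1}$.

Any two matchings of $H_{k,l}$ differ along disjoint alternating cycles. Such a cycle encloses no vertex on the boundary of the rectangle. The vertices that it does enclose are thus matched among themselves, and $p$ is even. Switching along the cycle therefore multiplies both $\sgn M$ and the product of the edge signs by $(-1)^{m-1}$. Hence all matchings are counted with the same sign.
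\end{proof}

\section{The Reweighting Theorem}

The key lemma does not need planarity. Let $B$ be a bipartite graph with weights in $\R[x]$. A \emph{stack} over $B$ consists of $n$ copies of $B$, with vertices $(v,i)$ for $1\le i\le n$, together with some black and white \emph{outer} vertices. Outer vertices of opposite colors may be joined by edges of any weight. They are attached to the copies by \emph{links}. A link joins an outer vertex $p$ to a vertex $v$ of $B$ of the opposite color, and it carries a vector $u\in\R[x]^n$. It stands for $n$ edges, one from $p$ to each $(v,i)$, with weight $u(i)$.

\begin{lemma}[Exchange lemma]\label{lem:exchange}
Let $g\in SL_n(\R)$. Replace the vector $u$ of each link by $gu$ if its outer vertex is black, and by $(g^T)^{-1}u$ if its outer vertex is white. Then the signed count of the stack is unchanged. Moreover, if an orthogonal matrix is applied to the vectors of all links, then the signed count changes at most by a sign.
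\end{lemma}

\begin{proof}
The group $SL_n(\R)$ is generated by matrices that act on only two coordinates, so we may assume that $g$ acts on coordinates 1 and~2.

Given a matching, superimpose copies 1 and~2. That is, for each edge of the matching that meets one of these copies, remember only the edge of $B$ or the link from which it comes. This gives a multigraph in which every vertex of $B$ has degree two and every outer vertex has degree at most one. Its components are doubled edges, cycles, and paths joining two outer vertices. Put two matchings in the same class if they give the same multigraph and agree on all their other edges. The members of a class are obtained by labeling the edges of each component alternately 1 and~2, independently for the different components.

Take a path that contains $r$ vertices of $B$, and let $u$ and $u'$ be the vectors of its first and last links. Interchanging its two labelings composes the matching with the $r$ transpositions $(v,1)\leftrightarrow(v,2)$, and so multiplies $\sgn M$ by $(-1)^r$. The edges of $B$ on the path have the same weights under both labelings. If the two ends have opposite colors, then $r$ is even and the two links have the same label. If the ends have the same color, then $r$ is odd and the links have different labels. Summing over the two labelings therefore produces the factor
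\[
u(1)u'(1)+u(2)u'(2)\qquad\text{or}\qquad u(1)u'(2)-u(2)u'(1),
\]
respectively. Our substitution preserves both expressions. The signed count of the class is the product of these factors and of a quantity that does not involve the first two coordinates of any link. So it is unchanged, which proves the first claim.

An orthogonal matrix satisfies $(g^T)^{-1}=g$. For the second claim it thus remains to consider negating the first coordinate of every link. In any matching, the number of edges that leave copy 1 has the same parity as $|V(B)|$. Hence $Z$ is multiplied by $(-1)^{|V(B)|}$.
\end{proof}

\begin{theorem}[Reweighting Theorem]\label{thm:reweight}
The polynomial $\#H_{k,l}(\theta,\phi)$ depends on the angles only through the spectra of $J(\theta)$ and $J(\phi)$, counted with multiplicity.
\end{theorem}

\begin{proof}
By symmetry it is enough to fix $\phi$ and compare $\theta$ with a second sequence $\theta'$ for which $J(\theta')$ has the same spectrum.

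Let $S$ be the part of the infinite graph induced by the vertices in $[0,1]\times(0,l)$. We include in its weights the signs of Section~3 and the factors coming from $\phi$. Divide its vertices into the sets $S_0$ on the line $X=0$, $S_1$ on the line $X=1$, and $S_*$ in between. The vertex set of $H_{k,l}$ consists of $k$ copies of $S_*$, the $i$th of which lies in $i-1<X<i$, together with a copy of $S_0$ or $S_1$ on each mirror $X=j$ with $0<j<k$, according as $j$ is even or odd. Let $e_1,\dots,e_k$ be the standard basis of $\R^k$, and put
\[
u_j=\sqrt2\,(\cos\theta_j\,e_j+\sin\theta_j\,e_{j+1}),\qquad 0<j<k.
\]
Let $P_0$ and $P_1$ be the matrices whose columns are the $u_j$ with $j$ even and with $j$ odd, and let $P_*$ be the identity matrix of size $k$. Note that $P_0^TP_0=2I$ and $P_1^TP_1=2I$.

Consider an edge of $S$ of weight $w$ from $v\in S_c$ to $v'\in S_{c'}$. It gives rise to edges between the copies of $v$ and the copies of $v'$. By the definition of the deformed weights, after parallel edges are merged the matrix of their weights is
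\[
wI\ \text{ if the edge lies in a vertical mirror,}\qquad wP_c^TP_{c'}\ \text{ otherwise.}
\]
This rule defines a weighted graph for any real matrices $P_0,P_1$ of these sizes with $P_0^TP_0=2I$ and $P_1^TP_1=2I$. Let $Z(P_0,P_1)$ be its signed count. We claim that
\begin{equation}\label{eq:inv}
Z(OP_0O_0,\ OP_1O_1)=\pm Z(P_0,P_1)
\end{equation}
for all orthogonal matrices $O,O_0,O_1$.

First view the graph as a stack over $S_*$. The vectors of the links are multiples of the columns of $P_0$ and $P_1$, and the edges among the outer vertices depend only on the products $P_c^TP_{c'}$. So Lemma~\ref{lem:exchange} allows us to apply $O$. Next view the graph as a stack over $S_0$, which is possible because the weight matrices of the edges within $S_0$ are scalar. Now the vectors of the links are multiples of the columns of $P_0^T$ and $P_0^TP_1$. Replacing $P_0$ by $P_0O_0$ applies $O_0^T$ to all of them and changes no other weight, so the lemma applies again. The same holds for $O_1$, and \eqref{eq:inv} follows.

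When its indices are sorted by parity, $J(\theta)$ becomes
\[
\begin{pmatrix}0&P_0^TP_1\\ P_1^TP_0&0\end{pmatrix}.
\]
Its spectrum thus determines the singular values of $P_0^TP_1$. Let $P_0',P_1'$ be the matrices belonging to $\theta'$. By the singular value decomposition, there are orthogonal matrices $O_0,O_1$ with $(P_0O_0)^T(P_1O_1)=P_0'^TP_1'$. The columns of $(P_0O_0\mid P_1O_1)$ then have the same inner products as the columns of $(P_0'\mid P_1')$. Hence some orthogonal matrix $O$ carries the first system to the second.

By \eqref{eq:inv} and Lemma~\ref{lem:signs}, we get $\#H_{k,l}(\theta,\phi)=\pm\#H_{k,l}(\theta',\phi)$. Both polynomials have nonnegative coefficients, so they are equal.
\end{proof}

\section{The Quotient and the Product Formula}

Taking $\theta_j=\pi/2$ gives weight zero to the edges on the left of the mirror $X=j$, and so cuts the graph there. We now choose angles that make such cuts without changing the spectrum.

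Let $L_{k,l}$ be the graph $H_{k,l}$ with the vertices of $G$ deleted, deformed by the factors $\sqrt{(j-1)/j}$ on the left of and below the $j$th mirrors, and $\sqrt{(j+1)/j}$ on the right of and above them.

\begin{theorem}[Quotient Theorem]\label{thm:quotient}
For every cell and all $k,l\ge1$,
\[
\#H_{k,l}=\#G\cdot\#L_{k,l}.
\]
If $G$ has a matching, then the coefficients of $\#L_{k,l}$ are nonnegative integers.
\end{theorem}

\begin{proof}
Choose $\theta_j$ so that $2\cos^2\theta_j=(j-1)/j$ and $2\sin^2\theta_j=(j+1)/j$. Then
\[
2\sin\theta_j\cos\theta_{j+1}=\sqrt{\frac{j+1}{j}}\,\sqrt{\frac{j}{j+1}}=1,
\]
so $J(\theta)$ is the same matrix as for the angles $\pi/4$. Choose $\phi$ likewise. By Theorem~\ref{thm:reweight}, $\#H_{k,l}=\#H_{k,l}(\theta,\phi)$. Since $\theta_1=\phi_1=\pi/2$, every edge between $G$ and the rest of the graph now has weight zero. This proves the identity.

The coefficients of $\#L_{k,l}$ are clearly nonnegative. Distinct edges of $G$ have distinct variables, so every nonzero coefficient of $\#G$ is~1. If $\#G\ne0$, then Gauss's lemma shows that the quotient lies in $\Z[x]$.
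\end{proof}

\begin{corollary}\label{cor:bij}
Suppose that $G$ has a matching. Then there are a finite set $\mathcal Q$, whose elements are weighted by monomials, and a weight-preserving bijection
\[
\{\text{matchings of }H_{k,l}\}\longrightarrow\{\text{matchings of }G\}\times\mathcal Q.
\]
\end{corollary}

\begin{proof}
Give $\mathcal Q$ as many elements of each weight as the coefficient of that monomial in $\#L_{k,l}$. The two sets then have equally many elements of each weight.
\end{proof}

We can also cut at every second mirror. For $0\le\rho\le\frac12$, define an interval
\[
I_0=(0,1),\qquad I_\rho=[1,3)\ \text{ for }0<\rho<\tfrac12,\qquad I_{1/2}=[1,2).
\]
For $0\le\rho,\sigma\le\frac12$, the \emph{piece} of type $(\rho,\sigma)$ is the subgraph of the infinite graph induced by the vertices in $I_\rho\times I_\sigma$, deformed by the angles
\[
\theta_1=\phi_1=\pi/2,\qquad\theta_2=\pi\rho,\qquad\phi_2=\pi\sigma.
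\]
It is a planar graph made from at most four cells. Let $F_{\rho,\sigma}$ be the total weight of its matchings. This is a polynomial with nonnegative coefficients, and $F_{0,0}=\#G$.

\begin{theorem}[Product Formula]\label{thm:product}
For every cell and all $k,l\ge1$,
\[
\#H_{k,l}=\prod_{r=0}^{\lfloor k/2\rfloor}\ \prod_{s=0}^{\lfloor l/2\rfloor}F_{r/k,\,s/l}.
\]
\end{theorem}

\begin{proof}
Let $\theta_j=\pi/2$ for odd $j$, and let $\theta_{2r}=\pi r/k$ for $0<r<k/2$. Then $J(\theta)$ is block diagonal. For each $0<r<k/2$ it has a $2\times2$ block with eigenvalues $\pm2\cos(\pi r/k)$, and if $k$ is even it also has a $1\times1$ zero block. Its eigenvalues are therefore the numbers $2\cos(\pi r/k)$ with $0<r<k$, as for the angles $\pi/4$. Choose $\phi$ likewise. By Theorem~\ref{thm:reweight}, $\#H_{k,l}=\#H_{k,l}(\theta,\phi)$.

The edges of weight zero cut the interval $(0,k)$ into $(0,1)$, the intervals $[2r-1,2r+1)$ for $0<r<k/2$, and, if $k$ is even, $[k-1,k)$. These are translates of the intervals $I_{r/k}$ by even integers, and such translations preserve the infinite graph and its variables. The same is true vertically. So the graph falls apart into the stated pieces.
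\end{proof}

The positivity of the factors has a probabilistic meaning. Give the variables positive values, and choose a matching of $H_{k,l}$ with probability proportional to its weight. Consider the vector that lists how many copies of each edge of $C$ are used. By Theorem~\ref{thm:product}, it has exactly the law of a sum of independent random vectors with entries in $\{0,\dots,4\}$, one for each piece. One of these is a random matching of $G$.

\section{Application to Rectangles}

From now until the end of this section, the cell is the grid $R(a+2,b+2)$. Theorem~\ref{thm:quotient} is then the identity $\#R(A,B)=\#R(a,b)\cdot\#L$ of the introduction, and Corollary~\ref{cor:bij} gives the bijection for Propp's problem.

For example, let $a=b=2$, $k=3$ and $l=1$, and set all variables to~1. Then $L$ is a ladder with six rungs, in which the five pairs of parallel horizontal edges have weights $2,1,\frac12,\frac32,1$. Its matchings have total weight 17, and indeed $\#R(8,2)=34=2\cdot17$.

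If $a=b=0$, then $H_{k,l}=R(k-1,l-1)$. For $0<\rho,\sigma<\frac12$, the piece is a 4-cycle whose horizontal edges have weight $2\cos\pi\rho$ and whose vertical edges have weight $2\cos\pi\sigma$. So $F_{\rho,\sigma}=4\cos^2\pi\rho+4\cos^2\pi\sigma$. The other pieces are empty, single edges or single vertices, and Theorem~\ref{thm:product} becomes \eqref{eq:kast}.

With independent variables on the cell, the product formula cannot be refined any further.

\begin{theorem}[Factorization Theorem]\label{thm:factor}
Let $a,b\ge3$. The nonzero polynomials $F_{\rho,\sigma}$ are irreducible over $\C$, and no two of them are proportional. Consequently, if $\#H_{k,l}$ and $\#H_{k',l'}$ are nonzero, then the following hold.
\begin{enumerate}
\item[(i)] Every divisor of $\#H_{k,l}$ in $\C[x]$ is a scalar multiple of a polynomial with nonnegative coefficients.
\item[(ii)] In $\Z[x]$ we have $\gcd(\#H_{k,l},\#H_{k',l'})=\#H_{\gcd(k,k'),\,\gcd(l,l')}$. In particular, $\#H_{k,l}$ divides $\#H_{k',l'}$ if and only if $k\mid k'$ and $l\mid l'$.
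\end{enumerate}
\end{theorem}

We will specialize the variables until $F_{\rho,\sigma}$ becomes a resultant. (For resultants in the unweighted case, see \cite{strehl01}.) Put $m=a+1\ge4$, and number the columns of the cell from $0$ to $m$. Give the weight $y_i$ to every horizontal edge between columns $i-1$ and $i$, and the weight $z_j$ to every vertical edge between rows $j-1$ and $j$. We denote this specialization by a star. The piece of type $(\rho,\sigma)$ becomes the Cartesian product of two weighted paths $\Pi_\rho(y)$ and $\Pi_\sigma(z)$. The edge weights of $\Pi_\rho(y)$ are, in order,
\[
\begin{array}{ll}
y_2,\dots,y_{m-1} &\text{if }\rho=0,\\[2pt]
\sqrt2\,y_m,\ y_{m-1},\dots,y_2 &\text{if }\rho=\frac12,\\[2pt]
\sqrt2\,y_m,\ y_{m-1},\dots,y_2,\ \sqrt2\cos(\pi\rho)\,y_1,\ \sqrt2\sin(\pi\rho)\,y_1,\ y_2,\dots,y_{m-1} &\text{otherwise.}
\end{array}
\]
These paths have $m-1$, $m$ and $2m$ vertices. The paths $\Pi_\sigma(z)$ are defined in the same way, with $b+1$ in place of $m$. For a weighted path with adjacency matrix $T$, call $\det(I-T)$ the \emph{polynomial} of the path. Let $g_\rho(y)$ be the polynomial of $\Pi_\rho(y)$.

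\begin{lemma}\label{lem:paths}
Each $g_\rho$ is irreducible over $\C$.
\end{lemma}

\begin{proof}
Let $U$ and $V$ be nonzero polynomials that do not involve the variable $t$. Then $U-Vt^2$ is not a square. If in addition $U$ and $V$ are coprime and $U$ is not a square, then $U-Vt^2$ is irreducible, because a factorization would make $U/V$ a square.

Let $f_{i,j}$ be the polynomial of the part of $\Pi_{1/2}(y)$ on columns $i,\dots,j$. Expanding at the last vertex gives $f_{i,j}=f_{i,j-1}-c\,y_j^2f_{i,j-2}$ with $c\in\{1,2\}$, and there is a similar recurrence at the first vertex. By induction, $f_{i,j}$ is coprime to $f_{i,j-1}$ and to $f_{i+1,j}$. Also, $f_{1,j}$ is not a square for $j\ge2$. Since $m\ge4$, it follows that $g_0=f_{1,m-1}$ and $g_{1/2}=f_{1,m}$ are irreducible.

For $0<\rho<\frac12$, expanding at the vertex in column 0 gives
\begin{equation}\label{eq:g}
g_\rho=f_{1,m}f_{1,m-1}-2y_1^2\bigl(\cos^2(\pi\rho)\,f_{2,m}f_{1,m-1}+\sin^2(\pi\rho)\,f_{1,m}f_{2,m-1}\bigr).
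\end{equation}
The polynomials $f_{1,m}$ and $f_{1,m-1}$ are irreducible and not proportional, so their product is not a square. Each of them divides exactly one of the two terms in the parentheses, and hence does not divide their sum. So $g_\rho$ is irreducible.
\end{proof}

The eigenvalues of $\Pi_\rho(y)$ come in pairs $\pm\lambda_\alpha$, with one additional zero if the path has an odd number of vertices. Write $\pm\mu_\beta$ for the corresponding pairs of $\Pi_\sigma(z)$, and put
\[
\Res_{\rho,\sigma}(y,z)=\prod_{\alpha,\beta}(\lambda_\alpha^2+\mu_\beta^2).
\]
This is a polynomial in $y$ and $z$.

\begin{lemma}\label{lem:res}
The polynomials $\Res_{\rho,\sigma}$ are irreducible over $\C$, and no two of them are proportional.
\end{lemma}

\begin{proof}
When $y$ and $z$ are positive, both paths have simple spectrum. We may then take the $\lambda_\alpha$ to be distinct and positive, and likewise the $\mu_\beta$. The roots of $t\mapsto\Res_{\rho,\sigma}(ty,z)$ of least modulus are thus $\pm i\mu_{\min}/\lambda_{\max}$, and they are simple.

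At a complex zero of $\Res_{\rho,\sigma}$ we have $\lambda_\alpha^2=-\mu_\beta^2$ for some $\alpha$ and $\beta$. The points where this happens with a nonzero common value are exactly the points $(ty',itz')$ with $t\ne0$ and $g_\rho(y')=g_\sigma(z')=0$. By Lemma~\ref{lem:paths}, they form the image of an irreducible variety. At the remaining zeros, both $\prod\lambda_\alpha^2$ and $\prod\mu_\beta^2$ vanish, which is a condition of codimension two. Hence the hypersurface $\Res_{\rho,\sigma}=0$ is irreducible, and $\Res_{\rho,\sigma}$ is a power of an irreducible polynomial. The simple roots found above show that the exponent is~1.

Now suppose that $\Res_{\rho,\sigma}$ and $\Res_{\rho',\sigma'}$ are proportional. Comparing their roots of least modulus, we see that the ratio $\lambda_{\max}/\lambda'_{\max}$ of the largest eigenvalues of $\Pi_\rho(y)$ and $\Pi_{\rho'}(y)$ is constant for positive $y$. Letting $y_1$ and $y_m$ tend to zero shows that the constant is~1. The largest eigenvalue of a path is strictly increasing in each edge weight, so the two paths involve the same variables. Thus either $\rho=\rho'$, or both lie strictly between $0$ and $\frac12$. In the second case, choose a positive $y$ with $\lambda_{\max}=1$. There $g_\rho=g_{\rho'}=0$, so \eqref{eq:g} gives
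\[
\bigl(\cos^2\pi\rho-\cos^2\pi\rho'\bigr)\bigl(f_{2,m}f_{1,m-1}-f_{1,m}f_{2,m-1}\bigr)=0.
\]
By the Desnanot--Jacobi identity, the second factor equals $2y_2^2\cdots y_m^2$, which is positive. So $\rho=\rho'$, and by symmetry $\sigma=\sigma'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Let $F=F_{\rho,\sigma}$ be nonzero. One of the two paths has an even number of vertices, and by symmetry we may assume that $\Pi_\sigma$ does. Let $p\ge3$ be the number of vertices of $\Pi_\rho$, and let $T$ and $T'$ be the adjacency matrices of the two paths. By Kasteleyn's theorem for grids \cite{kasteleyn61},
\[
(F^*)^2=\pm\det(T\otimes I+i\,I\otimes T').
\]
Multiplying out the eigenvalues, we obtain
\[
F^*=\pm\Res_{\rho,\sigma}\ \text{ if $p$ is even,}\qquad F^*=\pm w\Res_{\rho,\sigma}\ \text{ if $p$ is odd,}
\]
where $w$ is the weight of the unique matching of $\Pi_\sigma(z)$. The list of edge weights shows that $w$ is a monomial containing each $z_j$ at most once. By Lemma~\ref{lem:res}, $F$ determines $\rho$ and $\sigma$, even if it is known only up to a scalar.

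Suppose that $F=F_1F_2$, where $\Res_{\rho,\sigma}$ divides $F_2^*$. We must show that $F_1$ is constant. Since $F$ is homogeneous, so is $F_1$. If $p$ is even, then $F_1^*$ is a nonzero constant and we are done.

Let $p$ be odd. Then $\rho\in\{0,\frac12\}$, so the $p$ columns of the piece come from distinct columns of the cell. For each vertex $v$ of the cell, $F$ is homogeneous in the variables of the edges at $v$. Hence so is $F_1$, of some degree $d_v\ge0$. As $F_1^*$ divides $w$, some monomial of $F_1$ uses only vertical edges, and at most one of them between any two consecutive rows. The sum of the $d_v$ along any row is therefore at most~2.

Keep the vertical edges of the first column of the piece, and the horizontal edges that join its second column to its third, its fourth to its fifth, and so on. Set all other variables to zero. Exactly one matching survives, so $F$ becomes a nonzero monomial, and so does $F_1$. This shows that $d_u=d_v$ whenever $u$ and $v$ are joined by a surviving horizontal edge. Repeating the argument from the last column, we find that $d_v$ is constant along each row of the piece. Since $p\ge3$, every $d_v$ is zero, and $F_1$ is constant.

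Theorem~\ref{thm:product} is therefore the factorization of $\#H_{k,l}$ into distinct irreducibles, and (i) follows. A number lies in both $\frac1k\Z$ and $\frac1{k'}\Z$ exactly when it lies in $\frac{1}{\gcd(k,k')}\Z$, so the formula in (ii) holds up to a scalar. Finally, a rectangle with an even side has exactly one tiling whose dominoes are all parallel to that side. Each nonzero $\#H_{k,l}$ thus has a coefficient equal to~1, and the formula holds in $\Z[x]$ by Gauss's lemma. The last assertion of (ii) follows by comparing degrees.
\end{proof}

\section{Tong's Compound Graphs}

We recall the setting of \cite{tong16}. A \emph{compound graph} has a copy of a planar bipartite base graph $G$, with equally many black and white vertices, at each vertex of a bipartite \emph{supergraph}. There are also black \emph{stems} and equally many white \emph{leaves}. A stem is joined to corresponding white vertices in two neighboring copies, and a leaf is joined to one black vertex. Tong's sign-weighted count is, up to sign, the signed count $Z$ of a stack over a signed copy of $G$. In this stack, a stem between copies $i$ and $j$ has the vector $e_i+e_j$, and a leaf on copy $i$ has the vector $e_i$.

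Fix a leaf $p$, and let $Z_i$ be the signed count when $p$ is moved to the corresponding vertex of copy $i$. Let $\varepsilon=(\varepsilon_1,\dots,\varepsilon_n)$, where $n\ge2$, be a proper coloring of the supergraph by $\pm1$. The following is Tong's lemma, with its signs made explicit for the signed counts. He proved it by a rank computation, and asked for a proof by 2-factors. The superposition argument of Lemma~\ref{lem:exchange} provides one.

\begin{lemma}[Zero-sum lemma \cite{tong16}]
We have $\sum_i\varepsilon_iZ_i=0$.
\end{lemma}

\begin{proof}
The sum is the signed count of the stack in which $p$ has the vector $\varepsilon$. This vector is orthogonal to the vector $u$ of every stem. Apply Lemma~\ref{lem:exchange} with a matrix $g$ such that $(g^T)^{-1}\varepsilon=e_1$. The first coordinate of $gu$ is then $\langle u,\varepsilon\rangle=0$. In a matching of nonzero weight, $p$ must now take a black vertex from copy 1, while no stem can take a white vertex from it. Since $G$ has equally many vertices of each color, there is no such matching.
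\end{proof}

Tong deduces from this lemma that $\#G$ divides the sign-weighted count of every compound graph. One might hope that the quotient is positive whenever the sign-weighting is trivial. It is not.

\begin{theorem}\label{thm:counter}
There is a compound graph $H$, with trivial sign-weighting, for which $\#H/\#G$ has a negative coefficient. In particular, Corollary~\ref{cor:bij} does not extend to all compound graphs.
\end{theorem}

\begin{proof}
Let $G$ be the 4-cycle on the vertices $1,2,3,4$, with 1 and 3 white. Put $X=x_{12}x_{34}$ and $Y=x_{23}x_{14}$, so that $\#G=X+Y$. Arrange six copies of $G$ in a ring, alternately reflected, so that vertex 2 of each copy faces inward. Join consecutive copies by one stem each, attached alternately at vertex 3 and at vertex 1. Attach a leaf to vertex 2 in the odd copies and to vertex 4 in the even copies. Three leaves lie inside the ring, so the sign-weighting is trivial by \cite[Lemma~5.2]{tong16}.

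Once the leaves are matched, each copy must take exactly one stem. Either every copy takes the stem before it, or every copy takes the stem after it. In one case the odd copies use the edge $34$ and the even copies use $12$. In the other they use $14$ and $23$. Thus $\#H=X^3+Y^3$, and the quotient is $X^2-XY+Y^2$.
\end{proof}

In this example the copies surround a hole, whereas the cells of a mirror graph fill a rectangle. We do not know whether the quotient remains positive when the cells fill an arbitrary simply connected polyomino. It would also be interesting to find a natural description of the set $\mathcal Q$ in Corollary~\ref{cor:bij}, and an explicit bijection to go with it.

\end{document}
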